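\documentclass[12pt,a4paper]{article}

\usepackage[fleqn,reqno]{amsmath}
\usepackage{amssymb,amsthm}

\DeclareMathOperator{\Arg}{Arg}
\newcommand{\dee}{{\mathrm d}}
\newcommand{\imag}{{\mathrm i}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}

\title{The semi-global symplectic invariant of the\\ spherical pendulum from Legendre's relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Dullin's formula for the action and the semi-global symplectic
invariant of the spherical pendulum at its focus-focus point.
By Legendre's relation, the action satisfies an inhomogeneous Euler equation in the
normal form momenta. As a consequence each non-linear term of the invariant is a constant
multiple of the derivative of a single term of the Birkhoff normal form.
This replaces the singular expansion of elliptic integrals of the third kind,
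determines the invariant to all orders, and leaves a calculation that can be done by hand.
\end{abstract}

\section{Introduction}

The upper equilibrium of the spherical pendulum is the standard example of a focus-focus
point, and the source of the monodromy described in \cite{Duistermaat80}.
V\~u Ng\d{o}c \cite{VuNgoc03} showed that the Liouville foliation near a fibre with one such
point is classified by a Taylor series $S$, the regular part of the action written in the
momenta of the local normal form. For the spherical pendulum Dullin
\cite[Theorem~8]{Dullin13} found the action in this form, with $S$ up to degree four.
The purpose of this note is to prove that theorem in a simpler way.

The proof in \cite{Dullin13} reduces the action to Legendre's integrals of all three kinds,
passes to Heuman's Lambda function, and expands to high order as the modulus tends to one.
The Birkhoff normal form is then substituted, and the rational functions in the expansion
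collapse to polynomials. Expansion of singular integrals followed by substitution is also
the method used for the spin-oscillator \cite{ADH19}, for coupled angular momenta
\cite{ADH20}, and recently for the champagne bottle \cite{Christov26}.
For the Euler top, Papadopoulos and Dullin \cite{PD13} obtain the singular expansion from a
Picard-Fuchs equation and then make the same substitution.

We avoid both steps. Let $B(j_1,j_2)$ be the Birkhoff normal form and let $F(j_1,j_2)$ be
$2\pi$ times the action. We show that Legendre's relation takes the form
\[
   F - j_1 \frac{\partial F}{\partial j_1} - j_2 \frac{\partial F}{\partial j_2}
   = 8\, \frac{\partial B}{\partial j_1} \,.
\]
This determines $F$ up to a homogeneous function of degree one, which is fixed by two limits.

The ingredients have a history. That $B$ is the inverse of an integral over a vanishing
cycle, and can be computed from residues, is due to Dullin \cite[Theorem~7]{Dullin13};
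see Zung \cite{Zung05} for such period integrals in general. We include a proof.
Legendre's relation for the actions of the planar pendulum is also noted in \cite{Dullin13},
but is not used there to find $S$. The idea of reading a bilinear relation between periods as
an Euler equation comes from Seiberg-Witten theory, where it gives Matone's relation
\cite{Matone95} and its extension to non-zero masses \cite{DKP97}. It also underlies the
relations between perturbative and non-perturbative series in quantum mechanics. In particular
equation (1.5) of Ba\c{s}ar, Dunne and \"Unsal \cite{BDU17}, for the quantum planar pendulum,
has the shape displayed above with $\hbar$ in the place of $j_2$.
What we add is the application of this idea to the focus-focus invariant. We are not aware of an
earlier statement of the resulting formula \eqref{eqn:Sall}.

No result of \cite{Dullin13} is assumed, and \cite{VuNgoc03} is needed only to interpret $S$
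as an invariant. We quote the existence of the local normal form, which is what defines $j_1$,
Lagrange's inversion formula, and two classical facts about the complete elliptic integrals
$K$ and $E$.

\section{Spherical Pendulum}

We use the dimensionless variables in which the theorem of \cite{Dullin13} is stated, so that
mass, length and gravity equal one. Let $(x,y,z)$ be a point of the unit sphere, with azimuth
$\phi$ and angle $\theta$ from the north pole, and let $\xi = 1 - z$ be its depth below that pole.
Then $\sin^2\theta = x^2+y^2 = \xi(2-\xi)$, and the two integrals on $T^*S^2$ are
\[
   H = \frac12\Big( p_\theta^2 + \frac{p_\phi^2}{\sin^2\theta} \Big) - \xi, \qquad L_z = p_\phi \,.
\]
On the level set $H = h$, $L_z = j_2$ the function $w = \dot\xi = p_\theta\sin\theta$ satisfies
\begin{equation} \label{eqn:curve}
   w^2 = P(\xi) = 2\xi(2-\xi)(h+\xi) - j_2^2 \,,
\end{equation}
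and the Liouville form $\lambda = p_\theta\,\dee\theta + p_\phi\,\dee\phi$ is
\begin{equation} \label{eqn:Liouville}
   \lambda = \sigma + j_2\,\dee\phi, \qquad
   \sigma = \frac{w\,\dee\xi}{\xi(2-\xi)}, \qquad
   \dee\phi = \frac{1}{2\imag}\,\dee\ln\frac{x+\imag y}{x-\imag y} \,.
\end{equation}
The upper equilibrium has $h = j_2 = 0$, and throughout $h$ and $j_2$ are small.
The non-trivial action $I_1$ is defined by
\begin{equation} \label{eqn:I1}
   2\pi I_1(h,j_2) = 2\int \frac{\sqrt{P(\xi)}}{\xi(2-\xi)}\,\dee\xi \,,
\end{equation}
where the integral extends over the part of $[0,2]$ on which $P \ge 0$.
It is even in $j_2$. It is also continuous, because in the variable $\theta$ the integrand
$|p_\theta|$ is uniformly bounded.

\section{Normal Form}

Near the upper equilibrium take $x,y$ and their conjugate momenta as coordinates. Then
$H = \frac12(p_x^2+p_y^2-x^2-y^2) + \dots$ and $L_z = xp_y - yp_x$. The symplectic substitution
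\begin{equation} \label{eqn:linear}
   \sqrt2\,(x,y) = (q_1-p_1,\, q_2-p_2), \qquad \sqrt2\,(p_x,p_y) = (q_1+p_1,\, q_2+p_2)
\end{equation}
turns these quadratic forms into $J_1 = q_1p_1+q_2p_2$ and $J_2 = q_1p_2-q_2p_1$.
By Vey's theorem \cite{Vey78} (see also \cite{Zung05}), two Poisson commuting real analytic
functions whose Taylor series begin with $J_1$ and $J_2$ become analytic functions of $(J_1,J_2)$
after a local real analytic symplectic transformation tangent to the identity.
The flow of $J_1$ is hyperbolic, while those of $L_z$ and $J_2$ are $2\pi$-periodic.
This forces $\partial L_z/\partial J_1 = 0$ and $\partial L_z/\partial J_2 = 1$.
So there are symplectic coordinates, satisfying \eqref{eqn:linear} to first order, in which
\[
   H = B(J_1,J_2) = J_1 + \dots, \qquad L_z = J_2 \,.
\]
The analytic function $B$ is the Birkhoff normal form. We write $j_1$ for the value of $J_1$,
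so that $h = B(j_1,j_2)$, and we put $\hat j = j_1 + \imag j_2$.

To compute $B$ we use the imaginary action
\begin{equation} \label{eqn:J}
\begin{aligned}
   J(h,j_2) &= \frac{1}{\pi\imag}\oint_{|\xi|=1}\sigma, \qquad \text{where} \\
   w &= \xi\sqrt{2(2-\xi)}\,\sqrt{1 + \frac{h}{\xi} - \frac{j_2^2}{2\xi^2(2-\xi)}}
\end{aligned}
\end{equation}
is the solution of \eqref{eqn:curve} given by the principal square roots.

\begin{lem} \label{lem:inverse}
For small $\hat j$ we have $J(B(j_1,j_2),j_2) = j_1$.
\end{lem}
\begin{proof}
The coordinates $q,p$, the functions $H, L_z, \xi, w$ and the form $\lambda$ extend
holomorphically to a complex ball around the equilibrium, and \eqref{eqn:curve},
\eqref{eqn:Liouville} remain true there for $\xi \ne 0$.
Fix a small $\eps>0$, let $|\hat j| \le \eps^3$, and consider the loop
\[
   \gamma: \quad q = \eps e^{\imag\tau}(1,0), \quad p = \eps^{-1}e^{-\imag\tau}(j_1,j_2),
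   \qquad 0\le\tau\le2\pi \,,
\]
on which $J_1 = j_1$ and $J_2 = j_2$. The form $\lambda - p\,\dee q$ is closed on the ball, hence
$\oint_\gamma\lambda = \oint_\gamma p\,\dee q = 2\pi\imag j_1$.

We evaluate the same integral using \eqref{eqn:Liouville}. Since
$\xi = \frac12(x^2+y^2)+\dots$ and $w = xp_x+yp_y+\dots$, equation \eqref{eqn:linear} gives
along $\gamma$, up to factors $1+O(\eps)$,
\[
   x\pm\imag y \approx \eps e^{\imag\tau}/\sqrt2, \qquad
   \xi \approx \eps^2e^{2\imag\tau}/4, \qquad w \approx 2\xi \,.
\]
By the first relation $\oint_\gamma\dee\phi = 0$. By the second, $\xi$ winds twice around the
annulus $\eps^2/8\le|\xi|\le1$. On this annulus the last radicand in \eqref{eqn:J} is $1+O(\eps)$,
so that branch of $w$ is holomorphic there, and by the third relation it is the branch taken
along $\gamma$. Therefore $\oint_\gamma\lambda = 2\oint_{|\xi|=1}\sigma = 2\pi\imag J$.
\end{proof}

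\begin{lem} \label{lem:omega}
The normal form $B$ is even in $j_2$. With $j_1 = 32s$ and $j_2 = 32v$ its derivative
$\omega = \partial B/\partial j_1$ is
\[
   \omega = 1 + 4s - 12(s^2+3v^2) + 16s(5s^2+51v^2) - 12(55s^4+1230s^2v^2+271v^4) + \dots
\]
\end{lem}
\begin{proof}
Put $h = 32u$ and $\xi = 8t$ in \eqref{eqn:J}. Lemma~\ref{lem:inverse} becomes
\[
   s = \frac{1}{2\pi\imag}\oint_{|t|=1/8} \frac{\sqrt{1+4Z}}{2\sqrt{1-4t}}\,\dee t, \qquad
   Z = \frac ut - \frac{v^2}{t^2(1-4t)} \,.
\]
Here $\frac12\sqrt{1+4Z} = \frac12 + \sum_{r\ge0}(-1)^rC_rZ^{r+1}$ with the Catalan numbers
$C_r = 1,1,2,5,14,\dots$, and for small $u,v$ the convergence is uniform on the circle.
Taking residues term by term gives
\begin{equation} \label{eqn:Jseries}
   s = \sum_{\substack{m,n\ge0\\ m+n\ge1}} C_{m+n-1}\binom{m+n}{m}\binom{-m-\frac12}{2m+n-1}\,
   4^{2m+n-1}\,u^nv^{2m} \,.
\end{equation}
Write this as $s = u - f(u,v)$, where $f$ is even in $v$ and begins in degree two.
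Lagrange's inversion formula states that
\[
   u = s + \sum_{r\ge1}\frac{1}{r!}\,\frac{\partial^{r-1}}{\partial s^{r-1}}\,f(s,v)^r \,.
\]
The $r$th term begins in degree $r+1$, so four terms suffice up to degree five.
Their coefficients are listed below. The first row is $f$ itself, read off from \eqref{eqn:Jseries}.
\begin{center}
\footnotesize
\setlength{\arraycolsep}{4pt}
$\begin{array}{c|rr|rr|rrr|rrr}
 r & s^2 & v^2 & s^3 & sv^2 & s^4 & s^2v^2 & v^4 & s^5 & s^3v^2 & sv^4 \\ \hline
 1 & 2 & 6 & -12 & -60 & 100 & 840 & 420 & -980 & -12600 & -13860 \\
 2 & & & 8 & 24 & -120 & -576 & -360 & 1632 & 12000 & 15360 \\
 3 & & & & & 40 & 144 & 72 & -1008 & -5280 & -5616 \\
 4 & & & & & & & & 224 & 960 & 864 \\ \hline
 u-s & 2 & 6 & -4 & -36 & 20 & 408 & 132 & -132 & -4920 & -3252
\end{array}$
\end{center}
Since $B = 32u$ and $\omega = \partial u/\partial s$, the lemma follows.
\end{proof}

\section{Action Integrals}

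In this section $j_2>0$. The signs of $P$ at $\xi = -1,0,1,2$ alternate, so that
\[
   P(\xi) = 2(\xi-a)(\xi-b)(c-\xi), \qquad -1<a<0<b<1<c<2 \,.
\]
Thus \eqref{eqn:I1} is the integral of $\sigma$ over a narrow contour around $[b,c]$.
In particular it is analytic in $(h,j_2)$ and may be differentiated under the integral sign. Set
\[
   k^2 = \frac{c-b}{c-a}, \qquad k'^2 = 1-k^2 = \frac{b-a}{c-a}, \qquad \mu = \sqrt{\frac{c-a}{2}} \,.
\]
With $\Delta = (1-k^2\sin^2\psi)^{1/2}$ let $K = \int_0^{\pi/2}\dee\psi/\Delta$ and
$E = \int_0^{\pi/2}\Delta\,\dee\psi$, and let $\Delta',K',E'$ be the same quantities for $k'$.
The two classical facts we need are Legendre's relation and the leading behaviour of $K$,
see \cite[17.3.13 and 17.3.26]{AS}:
\begin{equation} \label{eqn:classical}
   EK'+E'K-KK' = \frac\pi2, \qquad K = \ln\frac{4}{k'} + o(1) \quad\text{as } k'\to0 \,.
\end{equation}
Define $F(j_1,j_2) = 2\pi I_1(B(j_1,j_2),j_2)$. For functions of $(j_1,j_2)$ we denote the
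partial derivatives by $\partial_1,\partial_2$, and for functions of $(h,j_2)$ by
$\partial_h,\partial_{j_2}$.

\begin{lem}[Euler equation] \label{lem:Euler}
For small $\hat j$ with $j_2>0$ we have $\partial_1F = \pi K/K'$ and
\begin{equation} \label{eqn:Euler}
   F - j_1\partial_1F - j_2\partial_2F = 8\omega \,.
\end{equation}
\end{lem}
\begin{proof}
From \eqref{eqn:curve} we obtain
\begin{equation} \label{eqn:derivs}
   \partial_h\sigma = \frac{\dee\xi}{w}, \qquad
   \partial_{j_2}\sigma = -\frac{j_2\,\dee\xi}{\xi(2-\xi)w}, \qquad
   \sigma - j_2\partial_{j_2}\sigma = 2(h+\xi)\frac{\dee\xi}{w} \,.
\end{equation}
The poles at $\xi = 0,2$ have cancelled in the last expression. For the operator
$D = 1 - j_2\partial_{j_2} - 2(h+a)\partial_h$ it follows that $D\sigma = 2(\xi-a)\,\dee\xi/w$.

On $[b,c]$ substitute $\xi = c-(c-b)\sin^2\psi$. Then $\xi-a = 2\mu^2\Delta^2$ and
$|\dee\xi/w| = \dee\psi/(\mu\Delta)$, so that
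\[
   2\pi\,\partial_hI_1 = 2K/\mu, \qquad 2\pi\,DI_1 = 8\mu E \,.
\]
For $\partial_hJ$ and $DJ$ shrink the circle $|\xi|=1$ onto $[a,b]$. The branch \eqref{eqn:J} is
positive at $\xi=1$, so it equals $\imag|w|$ above the cut and $-\imag|w|$ below it. Hence
$\frac{1}{\pi\imag}\oint g\,\dee\xi/w = \frac2\pi\int_a^b g\,\dee\xi/|w|$ for any polynomial $g$.
Substituting $\xi = a+(b-a)\sin^2\psi$ we have $\xi-a = 2\mu^2(1-\Delta'^2)$ and
$|\dee\xi/w| = \dee\psi/(\mu\Delta')$, so that
\[
   \pi\,\partial_hJ = 2K'/\mu, \qquad \pi\,DJ = 8\mu(K'-E') \,.
\]
By Lemma~\ref{lem:inverse} we have $\omega = 1/\partial_hJ = \pi\mu/(2K')$ and
$2\pi I_1 = F(J,j_2)$. Applying $\partial_h$ to the last identity gives $\partial_1F = \pi K/K'$.
Applying $D$ to it gives
\[
   F - j_1\partial_1F - j_2\partial_2F = 2\pi\,DI_1 - \partial_1F\cdot DJ
   = \frac{8\mu}{K'}\,(EK'+E'K-KK') \,,
\]
which equals $8\omega$ by \eqref{eqn:classical}.
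\end{proof}

Two limits will single out $F$ among the solutions of \eqref{eqn:Euler}. The first is the
logarithmic growth of the period. The second says that the azimuth of an almost planar
swing advances by $\pi$ as it passes the south pole.

\begin{lem} \label{lem:limits}
On the half plane $j_2>0$ the following hold.
\begin{itemize}
\item[(i)] $\partial_1F + \ln|\hat j| \to \ln 32$ as $\hat j\to0$.
\item[(ii)] $\partial_2F \to -\pi$ as $j_2\to0$, for each fixed small $j_1<0$.
\end{itemize}
\end{lem}
\begin{proof}
The equation $P(c)=0$ with $c>1$ gives $c = 2+O(j_2^2)$. Comparing coefficients in $P$ gives
$a+b = 2-h-c = -h+O(j_2^2)$ and $ab = -j_2^2/(2c)$.

(i) Since $h = j_1+O(|\hat j|^2)$, we find $(b-a)^2 = (a+b)^2-4ab = |\hat j|^2+O(|\hat j|^3)$,
and hence $k'^2/|\hat j|\to\frac12$. With $K' = \pi/2+O(k'^2)$ and \eqref{eqn:classical} this gives
\[
   \partial_1F = \pi K/K' = \ln(16/k'^2)+o(1) = \ln(32/|\hat j|)+o(1) \,.
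\]

(ii) Now $h$ tends to some $h_0<0$, and $(a,b,c)\to(0,-h_0,2)$. In
$\partial_2F = 2\pi\,\partial_{j_2}I_1 + (2K/\mu)\,\partial_2B$ the last term tends to zero, because
$K/\mu$ stays bounded and $B$ is even in $j_2$. In the first term we use \eqref{eqn:derivs},
the identity $j_2^2 = -P(2) = 2(2-a)(2-b)(2-c)$, and the substitution
\[
   \frac{1}{2-\xi} = \frac{\cos^2\psi}{2-b}+\frac{\sin^2\psi}{2-c}, \qquad
   \frac{\sqrt{(2-b)(2-c)}\;\dee\xi}{(2-\xi)\sqrt{(\xi-b)(c-\xi)}} = 2\,\dee\psi \,.
\]
The result is
\[
   -2\pi\,\partial_{j_2}I_1 = 2\int_b^c\frac{j_2\,\dee\xi}{\xi(2-\xi)\sqrt{P}}
   = \int_0^{\pi/2}\frac4\xi\,\sqrt{\frac{2-a}{\xi-a}}\;\dee\psi \,.
\]
The last integrand is bounded, since $\xi\ge b$. For each $\psi>0$ we have $\xi\to2$, so the
integrand tends to $2$ and the integral tends to $\pi$.
\end{proof}

\section{Semi-global Symplectic Invariant}

In the normalisation of \cite{Dullin13}, the invariant $S$ of \cite{VuNgoc03} is what remains of
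$2\pi I_1$ after removing a constant, an integer multiple of $2\pi j_2$, and the universal
singular term $-\Re(\hat j\ln\hat j-\hat j)$. Let $\Arg$ be the principal argument, and let
$\omega_n$ be the homogeneous part of degree $n$ of $\omega = \partial B/\partial j_1$.
Equations \eqref{eqn:Action} and \eqref{eqn:Sfour} below are Dullin's theorem, and
\eqref{eqn:Sall} extends it to all orders.

\begin{theo} \label{theo:main}
For all sufficiently small $\hat j$ the action of the spherical pendulum, as a function of
$j_1,j_2$, is
\begin{equation} \label{eqn:Action}
   2\pi I_1 = 8 - 2\pi|j_2| + j_2\Arg\hat j - j_1\ln|\hat j| + j_1 + S(j_1,j_2) \,,
\end{equation}
where $S$ is the convergent power series
\begin{equation} \label{eqn:Sall}
   S = j_1\ln32 - 8\sum_{n\ge2}\frac{\omega_n(j_1,j_2)}{n-1} \,.
\end{equation}
In particular
\begin{equation} \label{eqn:Sfour}
\begin{aligned}
   S = {}& j_1\ln32 + \frac{3}{32}(j_1^2+3j_2^2) - \frac{1}{512}j_1(5j_1^2+51j_2^2) \\
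   & + \frac{1}{32768}(55j_1^4+1230j_1^2j_2^2+271j_2^4) + O(|\hat j|^5) \,.
\end{aligned}
\end{equation}
\end{theo}
\begin{proof}
Define $S$ by \eqref{eqn:Sall}. Like $\omega$, it is convergent and even in $j_2$.
Let $G$ be the right hand side of \eqref{eqn:Action}, with $G(0,0)=8$. Both $F$ and $G$ are
continuous and even in $j_2$, so it is enough to prove $F=G$ on a small half disc $j_2>0$. There
\[
   \partial_1G = -\ln|\hat j|+\partial_1S, \qquad \partial_2G = -2\pi+\Arg\hat j+\partial_2S \,.
\]
By Lemma~\ref{lem:omega} we have $\omega_0=1$ and $\omega_1=j_1/8$, and therefore
\[
   G - j_1\partial_1G - j_2\partial_2G = 8+j_1+8\sum_{n\ge2}\omega_n = 8\omega \,.
\]
Comparison with Lemma~\ref{lem:Euler} shows that $R=F-G$ satisfies
$R = j_1\partial_1R+j_2\partial_2R$, that is, $R$ is homogeneous of degree one.
So $\partial_1R$ is constant along rays. By Lemma~\ref{lem:limits}(i) it tends to zero at the
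origin, hence it vanishes, and $R$ is a constant multiple of $j_2$.
For fixed $j_1<0$ and $j_2\to0$ we have $\Arg\hat j\to\pi$ and $\partial_2S\to0$, so that
$\partial_2G\to-\pi$. By Lemma~\ref{lem:limits}(ii) the constant is zero. This proves
\eqref{eqn:Action}.

Finally, inserting Lemma~\ref{lem:omega} into \eqref{eqn:Sall} gives
\[
   S = j_1\ln32 + 96(s^2+3v^2) - 64s(5s^2+51v^2) + 32(55s^4+1230s^2v^2+271v^4)+\dots
\]
with $s=j_1/32$ and $v=j_2/32$, which is \eqref{eqn:Sfour}.
\end{proof}

{\bf Remarks:}
1) The regularity of $S$ is a conclusion of the proof. Formula \eqref{eqn:Sall} explains,
without the general theory, why the rational functions met in \cite{Dullin13} combine into
polynomials, and why numbers such as $271$ occur both in $B$ and in $S$.
2) The series \eqref{eqn:Jseries} has integer coefficients, because $(1-4t)^{-m-1/2}$ does.
The same is then true of its inverse $u = B(32s,32v)/32$, which confirms the integrality of the
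scaled normal form observed in \cite{Dullin13}.
3) By \eqref{eqn:Sall} the part of degree $n\ge2$ of $S(32s,32v)$ therefore has integer
coefficients after multiplication by $n-1$. This accounts for the factor $5$ in the denominator
of the coefficient $3689/(5\cdot2^{23})$ of $j_1^6$, listed in \cite{Dullin13} for the planar pendulum.

\end{document}
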